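\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\ddc{dd^c}
\def\SH{\operatorname{SH}}
\def\Vol{\operatorname{Vol}}
\def\tr{\operatorname{tr}}
\def\osc{\operatorname{osc}}
\def\R{\mathbb R}
\def\ep{\epsilon}
\def\ve{\varepsilon}

\title[Smoothness for complex Hessian equations with big forms]{Smoothness of solutions to complex Hessian equations for big forms on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak solutions with minimal singularities of complex Hessian equations on compact Hermitian manifolds are smooth outside the poles of any strictly admissible potential with analytic singularities. The background form need not be closed, semipositive or nef, and the density may depend on the solution without monotonicity. As an application we solve the Hessian equations of Aubin--Yau and Calabi--Yau type for such forms. The main tool is a regularization of $m$-subharmonic functions which takes the place of Kiselman's minimum principle.
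\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, let $2\le m\le n$, and let $\chi$ be a smooth real $(1,1)$-form. This paper concerns the regularity of weak solutions to
\begin{equation}\label{eq:main}
(\chi+\ddc\varphi)^m\wedge\omega^{n-m}=e^{f(\cdot,\varphi)}\omega^n .
\end{equation}

For $\chi=\omega$ and $f$ independent of $\varphi$, smooth solutions were constructed, up to a constant in $f$, by Hou--Ma--Wu \cite{HMW} and Dinew--Ko{\l}odziej \cite{DK} on K\"ahler manifolds, and by Sz\'ekelyhidi \cite{Sz} and Zhang \cite{Zh} in general. If $f$ is not increasing in $\varphi$, solutions need not be unique, and one has to study a given weak solution. Sz\'ekelyhidi and Tosatti \cite{ST} showed that bounded solutions are smooth when $m=n$ and $\omega$ is K\"ahler. Fang \cite{Fa26} recently obtained the same conclusion for all $m$ and all Hermitian metrics.

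Geometric problems often lead to forms $\chi$ that are only big. For $m=n$ on K\"ahler manifolds, Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ} found solutions with minimal singularities, and proved smoothness on the ample locus when the class is also nef. Whether nefness can be dropped was Question 21 in \cite{DGZ}; it was settled by Guyett and Mc~Gowan \cite{GM}. For semipositive big forms on Hermitian manifolds, Badiane, Lu and Zeriahi \cite{BLZ} proved that bounded solutions of the Monge--Amp\`ere equation are smooth on the regular locus of the data.

For $m<n$, Guedj and Lu \cite{GL} constructed bounded solutions for semipositive big forms. Solutions with minimal singularities in $m$-big classes on K\"ahler manifolds are obtained in \cite{Opt}, and the semistable case is the subject of \cite{FLZZ}. We know of no smoothness result beyond the nef case. There are two obstacles. The proof in \cite{GM} starts from Kiselman's minimum principle \cite{Ki} and Demailly's regularization \cite{De}, which are specific to plurisubharmonic functions. Moreover, the gradient estimates for Hessian equations, whether by blow-up \cite{DK} or by more direct arguments \cite{CL,GS}, need a bound on the oscillation of the solution, and this is lost near the poles.

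We write $\SH_m(X,\chi)$ for the set of $(\chi,m)$-subharmonic functions with respect to $\omega$. A \emph{barrier} for $\chi$ is a function $\rho\le-1$ in $\SH_m(X,\chi-\delta\omega)$, for some $\delta>0$, such that $\Omega=\{\rho>-\infty\}$ is open, $\rho$ is smooth on $\Omega$, and
\[
|\nabla\rho|\le e^{-b_0\rho}\quad\text{for some }b_0>0 .
\]
The last condition holds whenever $\rho$ has analytic singularities. We say that $\varphi\in\SH_m(X,\chi)$ has \emph{almost minimal singularities} if
\begin{equation}\label{eq:min}
\sup_\Omega\,(\psi+\ep\rho-\varphi)<\infty\qquad\text{for all }\psi\in\SH_m(X,\chi)\text{ and }\ep>0 .
\end{equation}
Functions with minimal singularities, and in particular bounded functions, satisfy \eqref{eq:min}. Taking $\psi=\rho$ shows that \eqref{eq:min} makes $\varphi$ locally bounded on $\Omega$.

\begin{MainTheorem}
Let $\rho$ be a barrier for $\chi$ and let $f\in C^\infty(\Omega\times\R)$. Suppose that $\varphi\in\SH_m(X,\chi)$ has almost minimal singularities, solves \eqref{eq:main} on $\Omega$, and satisfies $f(\cdot,\varphi)\le C|\rho|$ for some constant $C$. Then $\varphi$ is smooth on $\Omega$.
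\end{MainTheorem}

Near $X\setminus\Omega$ we assume nothing about the derivatives of $f$, and no lower bound for $f$. The growth condition allows the densities $e^{-\lambda\varphi}$ of K\"ahler--Einstein type.

\begin{corollary}\label{cor:exist}
Let $\rho$ be a barrier for $\chi$ and let $f_0\in C^\infty(X)$.
\begin{enumerate}
\item For every $\lambda>0$, the equation $(\chi+\ddc\varphi)^m\wedge\omega^{n-m}=e^{\lambda\varphi+f_0}\omega^n$ on $\Omega$ has a unique solution with almost minimal singularities.
\item There is a unique constant $c>0$ for which $(\chi+\ddc\varphi)^m\wedge\omega^{n-m}=c\,e^{f_0}\omega^n$ on $\Omega$ has a solution with almost minimal singularities.
\end{enumerate}
All these solutions are smooth on $\Omega$.
\end{corollary}

The case $\chi=\omega$, $\rho=-1$ of the Main Theorem is Fang's theorem, and the case where $m=n$, $\omega$ is K\"ahler and $\chi$ is closed gives back the answer of \cite{GM} to Question 21. Our proof uses neither result. For a simple example that is not nef for any $m$, let $D=\{s=0\}$ be the exceptional divisor of a point blow-up with K\"ahler form $\omega$, and let $\Theta$ be the curvature of a metric on $\mathcal O(D)$. Then $\chi=\omega+t\Theta$ has the barrier $t\log|s|^2-C$, while $\int_D\chi\wedge\omega^{n-2}<0$ for large $t$.

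When $m=n$, Demailly's theorem provides a barrier in every big class. When $m<n$, we take the existence of a barrier as the meaning of bigness. We do not show that it follows from the existence of an arbitrary function in $\SH_m(X,\chi-\delta\omega)$.

The proof has two parts. We first show that $\varphi$ is locally H\"older continuous. As in \cite{D+}, we regularize $\varphi$ and compare the result with $\varphi$ by a stability estimate. The regularization is a sup-convolution whose radius shrinks near the poles. A variable radius distorts the metric, and the cone of $m$-positive forms is only invariant under unitary maps. We therefore replace the distortion by a rotation. The error this creates is quadratic in the gradient, and it is absorbed by a convex function of the potential, much as in \cite{GS}. A second error, of first order, is not small. We reduce it by averaging over many radii, and then remove it by a quadratically convergent iteration in which each radius is defined by the previous approximation.

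The second part is local. We approximate a H\"older continuous solution, with error $\ve$, by smooth solutions whose complex Hessians are at most $\ve^{-N}$. A Hou--Ma--Wu estimate with a weight of size $\log(1/\ve)$ gives a maximum principle for the exponent at which these Hessians grow. It follows that $\rho-\varphi$ has no local maximum on the singular set, which must therefore be empty. The use of nearby smooth admissible functions as barriers goes back to \cite{Fa26,GS,JLZ}, and interpolation against a modulus of continuity is used in \cite{CL}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the algebraic and potential-theoretic tools. Section~\ref{sec:est} contains the H\"older estimate and the second order estimate. The Main Theorem and Corollary~\ref{cor:exist} are proved in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

We put $\ddc=i\partial\bar\partial$, $\chi_u=\chi+\ddc u$, $Q(u)=i\partial u\wedge\bar\partial u$ and $\Delta u=\tr_\omega\ddc u$. We also write $L=-\rho\ge1$ and $Z=X\setminus\Omega$, and denote by $d$ the distance of $\omega$. The constants $C$ and $c$ may change from line to line.

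\subsection{Symmetric functions and G\aa rding cones}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of a real $(1,1)$-form $W$ with respect to $\omega$. The cone $\Gamma$ consists of the forms whose elementary symmetric functions $S_1,\dots,S_m$ are positive. It is convex and contains the positive forms. We write $W\succeq W'$ if $W-W'\in\overline\Gamma$. Set
\[
F(W)=\big(W^m\wedge\omega^{n-m}/\omega^n\big)^{1/m}\ \text{ on }\Gamma,\qquad F=0\ \text{ outside }\Gamma .
\]
The following facts are standard \cite{CNS,HMW}. On $\overline\Gamma$, the function $F$ is concave and superadditive, $nF(W)\le\tr_\omega W$, and $|\lambda_i|\le n\lambda_1$. If $W\ge0$, then $F(W)^n\ge W^n/\omega^n$. For a diagonal $W\in\Gamma$, the numbers $a_i=\partial\log F/\partial\lambda_i$ are positive and
\begin{equation}\label{eq:alg}
\sum_i a_i\lambda_i=1,\qquad a_1\lambda_1\ge\frac1n,\qquad \sum_i a_iW'_{i\bar i}\ge0\quad\text{if }W'\succeq0 .
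\end{equation}
Since $S_m$ is a polynomial of degree $m$ that vanishes on $\partial\Gamma$, for $\Lambda\ge1$ we have
\begin{equation}\label{eq:strict}
F(W)\ge c\ \text{ and }\ \lambda_1\le\Lambda\quad\Longrightarrow\quad W\succeq c'\Lambda^{1-m}\omega .
\end{equation}

\subsection{Complex Hessian equations}
A smooth function $u$ is \emph{admissible} if $\chi_u\in\Gamma$. An upper semicontinuous, locally integrable function $u$ is $(\chi,m)$-subharmonic if $\chi_q\succeq0$ whenever a smooth function $q$ touches $u$ from above. We then write $\chi_u\succeq0$. For locally semiconvex functions it suffices to check this almost everywhere. Such a $u$ is locally a decreasing limit of smooth admissible functions \cite{GN}. If it is defined on $\Omega$ and bounded above, then $(1-\ep)u+\ep\rho$ extends to $X$ by the value $-\infty$, and letting $\ep\to0$ extends $u$.

For locally bounded $u$, Ko{\l}odziej and Nguyen \cite{KN} defined the measure $H(u)=\chi_u^m\wedge\omega^{n-m}$. It is continuous under decreasing and under uniform limits. Equation \eqref{eq:main} is understood in this sense. We use the following consequence of their comparison principle; see also \cite[Section 2]{GL} and \cite[Proposition 1.8]{Fa25}.

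\begin{proposition}[Domination principle]\label{prop:dom}
Let $u,v$ be locally bounded $(\chi,m)$-subharmonic functions on an open subset $D$ of a small coordinate ball. If $\{u<v\}\Subset D$, and $H(u)\le cH(v)$ on $\{u<v\}$ for some $c<1$, then $u\ge v$.
\end{proposition}

Applying this to test functions shows that a continuous solution of \eqref{eq:main} is a viscosity solution of $F(\chi_u)=e^{f(\cdot,u)/m}$. The next lemma is a form of Ko{\l}odziej's stability estimate.

\begin{lemma}\label{lem:vol}
Let $\varphi$ be locally bounded and $(\chi,m)$-subharmonic on $\Omega$. Let $v$ be continuous on $\Omega$, with $\chi_v\succeq\ep\omega$ and $v-\varphi\to-\infty$ at $Z$. Let $M=\sup(v-\varphi)$, and let $x_*\in\Omega$ be a limit of a maximizing sequence. If $B$ is a small coordinate ball of radius $r$ centred at $x_*$, and $H(\varphi)\le G^m\omega^n$ on $B\cap\Omega$, then
\[
E=\{x\in B\cap\Omega:\ v-\varphi>M-\ep r^2\}\quad\text{satisfies}\quad \Vol(E)\ge c\,(\ep r^2/G)^{2n}.
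\]
\end{lemma}

\begin{proof}
By \cite{Ko} there is a continuous plurisubharmonic $\xi$ with $(\ddc\xi)^n=(2G)^n1_E\,\omega^n$ in $B$ and $\xi=0$ on $\partial B$. It satisfies $0\ge\xi\ge-CG\Vol(E)^{1/(2n)}$. Fix $c_1\le1$ with $2c_1\ddc|z|^2\le\omega$, and put
\[
q=v-M+\xi+c_1\ep\,(r^2-2|z|^2).
\]
Then $q-\xi$ is $(\chi,m)$-subharmonic. Approximate $q-\xi$ by smooth admissible functions, and $\xi$ by solutions with smooth densities. Superadditivity of $F$ gives $H(q)\ge(2G)^m1_E\,\omega^n$. The set $\{q>\varphi\}$ lies in $E$ and is relatively compact in $B\cap\Omega$, so $q\le\varphi$ by Proposition~\ref{prop:dom}. Along the maximizing sequence this gives $c_1\ep r^2\le-\xi(x_*)$.
\end{proof}

We write $\varphi^R(x)=\sup\{\varphi(y):d(x,y)\le R\}$.

\begin{lemma}\label{lem:L1}
If $\varphi\in\SH_m(X,\chi)$ and $0<R\le1$, then $\int_X(\varphi^R-\varphi)\,\omega^n\le CR^{1/(n+2)}$. The constant depends on $\varphi$ only through $\|\varphi\|_{L^1}$.
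\end{lemma}

\begin{proof}
Let $P_t=e^{t\Delta}$. Since $\Delta\varphi\ge-C$, we have $\varphi\le P_t\varphi+Ct$. The heat kernel estimates give $|\nabla P_t\varphi|\le Ct^{-n-1}$ for $t\le1$. Hence $\varphi^R\le P_t\varphi+Ct+CRt^{-n-1}$. Integrate against the smooth positive $P_t$-invariant measure given by Gauduchon's theorem, and take $t=R^{1/(n+2)}$.
\end{proof}

\section{Estimates}\label{sec:est}

\subsection{The H\"older estimate}
Let $\varphi\le0$ satisfy \eqref{eq:min}. For small $\ep_0>0$ and any $C\ge0$, the function $(1+\ep_0)\rho-C$ is again a barrier, and it defines the same condition \eqref{eq:min}. Since $\varphi\ge(1+\ep_0/2)\rho-C'$, we may replace $\rho$ by such a function and assume
\begin{equation}\label{eq:norm}
\chi_\rho\succeq\delta\omega,\qquad|\nabla\rho|\le e^{b_0L},\qquad c_0L\le\varphi-\rho\le L,
\end{equation}
with $\delta,c_0\in(0,1]$.

\begin{theorem}\label{thm:holder}
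Assume \eqref{eq:min}, \eqref{eq:norm}, and $H(\varphi)\le e^{mb_0L}\omega^n$ on $\Omega$. Then $\varphi$ is H\"older continuous on each compact subset of $\Omega$. The exponent and the norm depend only on that subset and on $X,\omega,\chi,\rho,b_0,c_0$.
\end{theorem}

Let $0<\theta\le1$, let $\tau$ be locally Lipschitz on $\Omega$, and let $R>0$ be small and continuous on $\Omega$. We regularize $\varphi$ by
\begin{equation}\label{eq:sup}
u(x)=\max_{d(x,y)\le R(x)}\Big\{\varphi(y)-\theta\log\big(1+d(x,y)^2e^{-\tau(x)}\big)\Big\}.
\end{equation}
Clearly $-L\le\varphi\le u\le\varphi^{R}\le0$. In both applications, every maximizer will satisfy $d(x,y)\le R(x)/2$. Locally, $u$ is then a supremum over a set of points $y$ that does not depend on $x$.

\begin{lemma}\label{lem:rot}
There are $\beta_0,C>0$, depending only on $X,\omega,\chi$, with the following property. Suppose that all maximizers in \eqref{eq:sup} satisfy $d(x,y)\le R(x)/2$. Let $x_0$ be a point where $u$ and $\tau$ are twice differentiable and
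\[
\beta:=(R+e^{\tau/2})(1+|\nabla\tau|)\le\beta_0 .
\]
Let $y_0$ be a maximizer for $x_0$, and put $d_0=d(x_0,y_0)$ and $\kappa=d_0^2/(d_0^2+e^{\tau})$. Then at $x_0$ we have $|\nabla u|\le Ce^{-\tau/2}$ and
\begin{equation}\label{eq:rot}
\chi_u\succeq\theta\kappa\,(\ddc\tau-C\omega)-C\beta\omega-C\theta^{-1}\beta\,\big(Q(u)+Q(\tau)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $u+\theta\log(1+d(\cdot,y_0)^2e^{-\tau})$ has a local minimum at $x_0$. If $y_0=x_0$, then $\nabla u(x_0)=0$ and $u$ touches $\varphi$ from above at $x_0$, so there is nothing more to prove.

Assume $y_0\ne x_0$. Use holomorphic coordinates centred at $x_0$ and orthonormal there, and put $\xi=y_0/|y_0|$. We normalize the distance so that
\begin{equation}\label{eq:dist}
\log d(x,x+h)^2=\log|h|^2_{\omega(x)}+\mathcal R(x,h),\qquad|D_x^iD_h^j\mathcal R|\le C|h|^{1-j}\quad(i+j\le2).
\end{equation}
For a $(1,0)$-vector $\zeta$, the first order condition at $x_0$ reads
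\begin{equation}\label{eq:first}
\partial u(\zeta)=\theta\kappa\Big(\frac{\langle\zeta,\xi\rangle}{|y_0|}+\partial\tau(\zeta)+O(|\zeta|)\Big).
\end{equation}
As $\kappa/d_0\le e^{-\tau/2}$ and $\beta\le1$, the gradient bound follows.

Write $\partial\tau(\zeta)=\langle\zeta,T\rangle$ and define
\[
S\zeta=\langle\zeta,T\rangle\,y_0-\langle\zeta,y_0\rangle\,T .
\]
This endomorphism is skew-Hermitian, and $\|S\|\le C\beta$. Choose a complex linear isometry $J_0=I+O(d_0)$ from $\omega(x_0)$ to $\omega(y_0)$. Then $J=J_0e^S$ is also such an isometry. Put $\Xi(x)=y_0+Jx$ and $\ell(x)=\log d(x,\Xi(x))^2$. Near $x_0$ we have
\[
\varphi\circ\Xi\le u+\theta\log(1+e^{\ell-\tau}),
\]
with equality at $x_0$. The map $\Xi$ is holomorphic and isometric at $x_0$, and $\Xi^*\chi\le\chi+C\beta\omega$ there. Hence, at $x_0$,
\begin{equation}\label{eq:visc}
\chi_u+C\beta\omega+\theta\kappa\big(\ddc\ell-\ddc\tau+Q(\ell-\tau)\big)\succeq0 .
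\end{equation}

Fix $\zeta$, and set $\mathfrak a=|\partial\tau(\zeta)|$ and $\mathfrak e=|\zeta|+|T||\langle\zeta,\xi\rangle|+\beta\mathfrak a$. From $(J-I)\zeta=S\zeta+O(\|S\||S\zeta|+d_0|\zeta|)$ we obtain
\begin{equation}\label{eq:J}
(J-I)\zeta=\partial\tau(\zeta)\,y_0+O(d_0\mathfrak e).
\end{equation}
Regard $h(x)=\Xi(x)-x$ as a holomorphic vector field. Its Chern derivative at $x_0$ is $\nabla_\zeta h=(J-I)\zeta+O(d_0|\zeta|)$. By \eqref{eq:J}, the component $(\nabla_\zeta h)^\perp$ orthogonal to $h$ is $O(d_0\mathfrak e)$. Therefore
\[
\partial_\zeta\log|h|^2_\omega=\partial\tau(\zeta)+O(\mathfrak e),\qquad
\partial_\zeta\partial_{\bar\zeta}\log|h|^2_\omega\le C|\zeta|^2+\frac{|(\nabla_\zeta h)^\perp|^2}{|h|^2}\le C\mathfrak e^2 .
\]
By \eqref{eq:dist} and \eqref{eq:J}, the corresponding derivatives of $\mathcal R(x,h(x))$ are $O(\mathfrak e)$ and $O(\mathfrak e^2+\beta\mathfrak a^2)$. Thus
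\[
\big(\ddc\ell+Q(\ell-\tau)\big)(\zeta,\bar\zeta)\le C\big(|\zeta|^2+\beta\mathfrak a^2+|T|^2|\langle\zeta,\xi\rangle|^2\big).
\]
Finally, $|T|^2d_0^2/\kappa=|T|^2(d_0^2+e^\tau)\le\beta^2$, so \eqref{eq:first} gives
\[
\theta\kappa|T|^2|\langle\zeta,\xi\rangle|^2\le C\beta^2\big(\theta^{-1}|\partial u(\zeta)|^2+\mathfrak a^2+|\zeta|^2\big).
\]
Inserting the last two inequalities in \eqref{eq:visc} proves \eqref{eq:rot}.
\end{proof}

The gradient terms in \eqref{eq:rot} will be absorbed by means of
\begin{equation}\label{eq:exp}
\chi_{u+\ep e^u}=(1+\ep e^u)\chi_u+\ep e^u\big(Q(u)-\chi\big),\qquad\ddc e^v\succeq e^{-L}Q(v)-C\omega .
\end{equation}
The second relation holds whenever $\chi_v\succeq0$ and $-L\le v\le0$.

\begin{lemma}\label{lem:comp}
There are $\ep_1,N_1>0$ such that the following holds for $0<\ep\le\ep_1$. Let $w$ be continuous on $\Omega$, with $\chi_w\succeq-\ep\omega$ and $w\le\varphi^R$, where $R=(\ep e^{-L})^{N_1}$. Then
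\[
v=(1-2\ep/\delta)\,w+(2\ep/\delta)\,\rho
\]
satisfies $\chi_v\succeq\ep\omega$ and $v\le\varphi$.
\end{lemma}

\begin{proof}
The first assertion is clear. The function $w_1=(1-\ep/\delta)w+(\ep/\delta)\rho$ belongs to $\SH_m(X,\chi)$, and $v=(1-\ep')w_1+\ep'\rho$ for some $\ep'>0$. By \eqref{eq:min} and \eqref{eq:norm}, $v-\varphi\to-\infty$ at $Z$.

Suppose that $M=\sup(v-\varphi)>0$. Take $x_*$ as in Lemma~\ref{lem:vol}, and put $L_*=L(x_*)$ and $r=ce^{-b_0L_*}$. The function $e^{-b_0L}$ is Lipschitz. So for small $c$ we have $|L-L_*|\le1$ on the ball of radius $r$ about $x_*$, and also $r^2\le c_0/2$. Lemma~\ref{lem:vol} gives
\[
\Vol(E)\ge c\,(\ep e^{-3b_0L_*})^{2n}.
\]
On the other hand, $v-\varphi\le(w-\varphi)_+-c_0\ep$, so $\varphi^R-\varphi>c_0\ep/2$ on $E$. If $\ep_1\le e^{-2}$, then $R\le(\ep^{1/2}e^{-L_*})^{N_1}$ on $E$, and Lemma~\ref{lem:L1} gives
\[
\Vol(E)\le C\ep^{-1}(\ep^{1/2}e^{-L_*})^{N_1/(n+2)} .
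\]
The constants do not depend on $N_1$, so the two bounds are incompatible for large $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For $0<s\le c_0/2$ and $a>0$, we say that $\mathcal P(s,a)$ holds if there is a locally semiconvex function $v$ on $\Omega$ with
\[
\chi_v\succeq0,\qquad\varphi-sL\le v\le\varphi,\qquad|\nabla v|\le e^{a(v-\rho)}\ \text{ a.e.}
\]
In that case $c_0L/2\le v-\rho\le L$.

\smallskip
\noindent\textbf{Step 1: for every small $s$, $\mathcal P(s,a)$ holds for all large $a$.}
Let $\ep>0$ be small, and let $A\ge A_0$, where $A_0$ is large depending on $\ep$. Set
\[
u_A(x)=\max_{y\in X}\big\{\varphi(y)-\log(1+d(x,y)^2e^{AL(x)})\big\}.
\]
Since $-L\le\varphi\le0$, every maximizer satisfies $d(x,y)^2\le e^{-(A-1)L(x)}$. So $u_A$ has the form \eqref{eq:sup} with $\theta=1$, $\tau=A\rho$ and $R=2e^{-(A-1)L/2}$. It is locally semiconvex. For large $A_0$ we have $CA^2\beta\le\ep e^{-L}$. Since $\ddc\rho\succeq-C\omega$, it follows from \eqref{eq:rot} and \eqref{eq:exp} that
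\[
w_A=u_A+\ep(e^{u_A}+e^\rho-2)\quad\text{satisfies}\quad\chi_{w_A}\succeq-C(\ep+A\kappa)\,\omega\ \text{ a.e.}
\]
The function $A\mapsto u_A(x)$ is Lipschitz, and its derivative equals $-\kappa L(x)$ wherever it exists. Thus, for almost every $A$,
\[
\chi_{w_A}\succeq-C\big(\ep-AL^{-1}\partial_Au_A\big)\,\omega .
\]
By semiconvexity this also holds in the sense of currents. Put $A_1=A_0e^{1/\ep}$ and take the average
\[
w=\ep\int_{A_0}^{A_1}w_A\,\frac{dA}A .
\]
Since $u_{A_0}-u_{A_1}\le L$, we get $\chi_w\succeq-C\ep\omega$. Moreover, $\varphi-2\ep\le w\le u_{A_0}$ and $|\nabla w|\le Ce^{A_1L/2}$. For large $A_0$, Lemma~\ref{lem:comp} applies with $C\ep$ in place of $\ep$. It produces $v$ with $\varphi-C\ep L\le v\le\varphi$. This proves Step 1.

\smallskip
\noindent\textbf{Step 2: there are $s_*,\Lambda_*>0$ such that, for $s\le s_*$ and $a\ge\Lambda_*\log(1/s)$,}
\[
\mathcal P(s,a)\ \Longrightarrow\ \mathcal P(s^{3/2},3a/2).
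\]
Let $v$ be given by $\mathcal P(s,a)$, and put $p=v-\rho$. Define $u$ by \eqref{eq:sup} with
\[
A=\tfrac52a,\qquad\tau=-Ap,\qquad R=e^{-9ap/8},\qquad\theta=\frac{64s}{c_0a}.
\]
Since $p\ge c_0L/2$, for any fixed $j$ we can ensure that $a^je^{-ap/8}\le(se^{-L})^j$ by taking $\Lambda_*$ large. We use this repeatedly.

We first locate the maximizers. As $|\nabla p|\le2e^{ap}$, the function $e^{-ap}$ is $2a$-Lipschitz. So the ball of radius $R(x)$ about $x$ lies in $\Omega$, and $e^{ap}\le2e^{ap(x)}$ on it. On this ball, $v$ and $L$ differ from their values at $x$ by at most $2e^{-ap(x)/8}\le s$. Consequently
\[
\varphi(y)\le v(y)+sL(y)\le\varphi(x)+3sL(x).
\]
If $d(x,y)\ge R(x)/2$, the penalty in \eqref{eq:sup} is at least $\theta(ap/4-\log4)\ge4sL(x)$. Hence all maximizers satisfy $d(x,y)<R(x)/2$.

Put $\ep=s^2$ and $t=2\theta A=320s/c_0$, and define
\[
w=\frac{u+tv+\ep\,(e^u+e^v+e^\rho-3)}{1+t}.
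\]
Locally, each of $u+\theta Av$ and $u+\ep e^u+tv$ is a supremum of functions $\mathcal G_y(x,v(x))$, where $\mathcal G_y$ is uniformly $C^2$ and nondecreasing in its second variable. Both are therefore locally semiconvex. So $w$ is locally semiconvex, and $u$ is twice differentiable almost everywhere.

We have $\ddc\tau=A(\chi_\rho-\chi_v)\succeq A\delta\omega-A\chi_v$, and $A\delta$ is large. Also $Q(\tau)\le2A^2(Q(v)+Q(\rho))$. Since $\beta\le Cae^{-ap/8}$, we have $C\theta^{-1}A^2\beta\le\ep e^{-L}/2$. Thus \eqref{eq:rot} becomes
\[
\chi_u\succeq-\theta\kappa A\,\chi_v-\ep\omega-\tfrac12\ep e^{-L}\big(Q(u)+Q(v)+Q(\rho)\big).
\]
Now $(1+\ep e^u)\theta\kappa A\le t$, so \eqref{eq:exp} yields $\chi_w\succeq-C\ep\omega$.

From $v\le\varphi\le u$ we get $w\le u\le\varphi^R$. We also have $w\ge\varphi-tsL-3\ep$. Lemma~\ref{lem:comp}, with $C\ep$ in place of $\ep$, gives a locally semiconvex $v'$ with $\chi_{v'}\succeq0$ and
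\[
\varphi-Cs^2L\le v'\le\varphi,\qquad|\nabla v'|\le Ce^{5ap/4}.
\]
For small $s_*$ we have $Cs^2\le s^{3/2}$ and $v'-\rho\ge\frac{11}{12}p$. Hence $|\nabla v'|\le e^{\frac32a(v'-\rho)}$, which proves Step 2.

\smallskip
\noindent\textbf{Step 3: conclusion.}
By Steps 1 and 2, there are $s_0\le s_*$ and $\Lambda\ge\Lambda_*$ such that $\mathcal P(s_k,\Lambda\log(1/s_k))$ holds for all $k$, where $s_{k+1}=s_k^{3/2}$. Suppose $L\le L_0$ on a neighbourhood of the given compact set. For nearby points $x,y$ of this set,
\[
|\varphi(x)-\varphi(y)|\le2L_0s_k+s_k^{-\Lambda L_0}d(x,y).
\]
Choose the last $k$ with $s_k^{1+\Lambda L_0}\ge d(x,y)$. This gives H\"older continuity with exponent $2/(3+3\Lambda L_0)$.
\end{proof}

\subsection{The second order estimate}
We need the estimate of \cite{HMW,Sz,Zh} with an arbitrary large weight, and with explicit dependence on the data. We give the proof in full.

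Let $(Y,\omega)$ be a compact Hermitian manifold with a smooth real $(1,1)$-form $\chi$. Let $D$ be either $Y$ or a closed coordinate ball in $Y$. Let $U$ be smooth and admissible on $D$, with
\begin{equation}\label{eq:g}
\log F(\chi_U)=g(x,U).
\end{equation}
We write $\lambda_1=\lambda_1(U)$ for the largest eigenvalue of $\chi_U$.

\begin{theorem}\label{thm:C2}
Let $\psi$ be smooth on $D$, with $\chi_\psi\succeq\delta\omega$ and $0<\delta\le1$. Put $\eta=\psi-U$. Assume that, on $D$ and along the graph of $U$,
\[
|\eta|\le C_0,\qquad g_t,\,g_{tt}\ge-C_0,\qquad|\nabla_xg|+|\nabla_x^2g|+|\nabla_xg_t|\le\Theta,
\]
and let $K\ge1+\max_D(|\nabla U|^2+|\nabla\psi|^2)$. There is $C=C(Y,\omega,\chi,C_0)$ such that for each $\gamma\ge C/\delta$ one can find $y\in D$ with
\[
(\log\lambda_1+\gamma\eta)(y)\ge\max_D(\log\lambda_1+\gamma\eta)-C,
\]
and such that either $y\in\partial D$ or $\lambda_1(y)\le C(\gamma^2K+\Theta\sqrt K)$.
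\end{theorem}

\begin{proof}
Put $\Phi=-\frac14\log(2-|\nabla U|^2/K)$, and let $y$ maximize
\[
\log\lambda_1+\Phi+\gamma\eta+\eta^2 .
\]
The first assertion is clear. We may assume that $y$ is interior, that $\gamma/2\le\gamma+2\eta\le2\gamma$, and that $\lambda_1(y)\ge C_1\gamma^2K$ for a large constant $C_1$.

Choose holomorphic coordinates centred at $y$ in which $\omega_{i\bar j}=\delta_{ij}$ and $W=\chi_U$ is diagonal at $y$. Let $\mathcal L=\sum a_i\partial_i\partial_{\bar i}$ and $\mathcal A=\sum a_i$. Take a local unitary frame $e_k=E_k^p\partial_p$ with
\[
E_k^p=\delta_k^p,\qquad\partial_iE_k^p=-\partial_i\omega_{k\bar p},\qquad\partial_{\bar i}E_k^p=0\qquad\text{at }y,
\]
and let $\hat W$ be the matrix of $W$ in this frame. Consider also the holomorphic vector field $E=\partial_1-\sum_{i,p}\partial_1\omega_{i\bar p}(y)\,z^i\partial_p$, and put $V=W(E,\bar E)$. Since $\lambda_1\ge V/|E|^2$ with equality at $y$, we may replace $\log\lambda_1$ by $\log V-\log|E|^2$.

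At $y$ we have
\begin{align*}
\partial_i\partial_{\bar i}V&=\partial_i\partial_{\bar i}W_{1\bar1}-2\operatorname{Re}\textstyle\sum_p\partial_1\omega_{i\bar p}\,\partial_{\bar i}W_{p\bar1}+O(\lambda_1),\\
\partial_1\partial_{\bar1}\hat W_{i\bar i}&=\partial_1\partial_{\bar1}W_{i\bar i}-2\operatorname{Re}\textstyle\sum_p\partial_1\omega_{i\bar p}\,\partial_{\bar1}W_{p\bar i}+O(\lambda_1).
\end{align*}
Because $W-\chi$ is closed, these two quantities differ by $O(\lambda_1)$. In the same way, $\partial_iV=\partial_1\hat W_{i\bar1}+O(1)$.

Differentiating \eqref{eq:g} twice and using concavity gives
\[
\sum_ia_i\partial_1\partial_{\bar1}\hat W_{i\bar i}\ge\sum_{i>1}b_i|\partial_1\hat W_{i\bar1}|^2-C(\lambda_1+\Theta\sqrt K).
\]
Here $b_i=(a_i-a_1)/(\lambda_1-\lambda_i)\ge0$, extended by continuity to $\lambda_i=\lambda_1$. Set $\xi_i=\partial_iV/\lambda_1$, $d_1=a_1$, and $d_i=(a_i-\lambda_1b_i)_+$ for $i>1$. Then
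\begin{equation}\label{eq:LV}
\mathcal L\log V\ge-\sum d_i|\xi_i|^2-\frac C{\lambda_1}\sum a_i|\xi_i|-C\Big(\mathcal A+1+\frac\Theta{\sqrt K}\Big).
\end{equation}
We have $d_i\le a_i$ and $(\lambda_1-\lambda_i)(a_i-\lambda_1b_i)=a_1\lambda_1-a_i\lambda_i$. Using the inequality when $\lambda_i\ge\lambda_1/2$, and the identity otherwise, we get
\begin{equation}\label{eq:di}
d_i\le2a_1+2a_i|\lambda_i|/\lambda_1 .
\end{equation}

Next, $\partial_i\partial_{\bar i}(e_kU)=\partial_k\hat W_{i\bar i}+O(|\lambda_i|+\sqrt K)$. Differentiating \eqref{eq:g} once therefore gives
\[
\mathcal L|\nabla U|^2\ge\tfrac12\sum a_i\lambda_i^2-C(K\mathcal A+K+\Theta\sqrt K).
\]
It follows that
\begin{equation}\label{eq:LPhi}
\mathcal L\Phi\ge\frac1{16K}\sum a_i\lambda_i^2+4\sum a_i|\Phi_i|^2-C\Big(\mathcal A+1+\frac\Theta{\sqrt K}\Big).
\end{equation}
By \eqref{eq:alg},
\begin{equation}\label{eq:Leta}
\mathcal L(\gamma\eta+\eta^2)\ge\tfrac12\gamma\delta\mathcal A-2\gamma+2\sum a_i|\eta_i|^2 .
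\end{equation}

At the maximum, $\xi_i=-\Phi_i-(\gamma+2\eta)\eta_i+O(1)$. Hence
\[
\sum d_i|\xi_i|^2+\frac C{\lambda_1}\sum a_i|\xi_i|\le4\sum a_i|\Phi_i|^2+12\gamma^2\sum d_i|\eta_i|^2+C\mathcal A .
\]
By \eqref{eq:di} and the Cauchy--Schwarz inequality, for large $C_1$,
\begin{align*}
12\gamma^2\sum d_i|\eta_i|^2&\le C\gamma^2Ka_1+2\sum a_i|\eta_i|^2+\frac{C\gamma^4K}{\lambda_1^2}\sum a_i\lambda_i^2\\
&\le2\sum a_i|\eta_i|^2+\frac1{32K}\sum a_i\lambda_i^2 .
\end{align*}
Add \eqref{eq:LV}, \eqref{eq:LPhi} and \eqref{eq:Leta}, and use $a_1\lambda_1\ge1/n$. We arrive at
\[
0\ge\frac{\lambda_1}{32nK}+\Big(\frac{\gamma\delta}2-C\Big)\mathcal A-C\gamma-\frac{C\Theta}{\sqrt K},
\]
which proves the theorem.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $\underline u$ be smooth and admissible on $Y$, and let $g\in C^\infty(Y\times\R)$. Suppose that $g(x,t)-\log F(\chi_{\underline u})$ has the sign of $t$ for all $x$ once $|t|$ is large. Then \eqref{eq:g} has a smooth admissible solution on $Y$.
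\end{corollary}

\begin{proof}
For $0\le s\le1$, replace $g$ by $sg+(1-s)(t-\underline u+\log F(\chi_{\underline u}))$. Evaluating at the extrema of $U-\underline u$ bounds all solutions uniformly. Theorem~\ref{thm:C2} then gives $\max\lambda_1\le C(1+\max|\nabla U|^2)$. With these two bounds, the blow-up argument of \cite{DK} and \cite[Section 6]{Sz} bounds the gradient. Now \cite{TWWY} and the Schauder estimates give bounds in $C^{4,\alpha}$, with $\chi_U$ in a compact subset of $\Gamma$. For $s=0$ the only solution is $\underline u$, and it is nondegenerate. Degree theory \cite{Li} gives a solution for $s=1$.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}

\begin{theorem}\label{thm:local}
Let $u$ be a locally H\"older continuous solution of \eqref{eq:main}, with $f$ smooth, on an open subset of a Hermitian manifold. Let $\Sigma$ be the closed set of points near which $u$ is not smooth. If $\psi$ is smooth and admissible, then $(\psi-u)|_\Sigma$ has no local maximum.
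\end{theorem}

\begin{lemma}\label{lem:approx}
Every point has a neighbourhood $B$ on which, for some $N\ge2$ and all small $\ve>0$, there are smooth admissible solutions $U_\ve$ of the same equation with
\[
|U_\ve-u|\le C\ve,\qquad\lambda_1(U_\ve)\le\ve^{1-N}.
\]
Moreover, if $1\le\Lambda\le\ve^{-N}$ and $\lambda_1(U_\ve)\le\Lambda$ on a ball $B(y,\Lambda^{-1/2})\subset B$, then
\begin{equation}\label{eq:interp}
|\nabla U_\ve(y)|^2\le C\Lambda^{1-1/N}.
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates centred at the point. After adding a constant, we may assume that $|u|<1$ and $u\in C^\alpha$ near $0$. Embed a small ball in a complex torus $Y$, and extend $\omega$ and $\chi$. Choose $h>0$ on $Y\times\R$, equal to $e^{f/m}$ near $\{0\}\times[-1,1]$, such that $\log h$ and its derivatives are bounded.

Let $r$ be small, and write $B_r=\{|z|<r\}$. Take a smooth function $\underline u$ that equals $|z|^2/r^2-6$ on $B_{3r}$ and has values in $[3,4]$ elsewhere. Enlarge $\chi$ outside $B_{3r}$ so that $\chi_{\underline u}\ge cr^{-2}\omega$ on $Y$, with $c$ independent of $r$. Let $\tilde u=\max(u,\underline u)$ on $B_{3r}$, and $\tilde u=\underline u$ elsewhere. Then $\tilde u\in C^\alpha(Y)$, $-1\le\tilde u\le4$, and $\tilde u=u$ on $B_{2r}$. For small $r$ we have $F(\chi_{\underline u})>\sup h$, and so $F(\chi_{\tilde u})\ge h(x,\tilde u)$ in the viscosity sense.

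Choose a smooth $\phi$ with $\tilde u\le\phi\le\tilde u+\ve$ and $\|\phi\|_{C^2}\le C\ve^{-2/\alpha}$. Let $\vartheta\ge0$ be smooth, equal to $0$ on $B:=B_{r/2}$ and to $1$ outside $B_r$. Let $k(t)$ be smooth and convex, equal to $0$ for $t\le5$, and tending to $+\infty$ as $t\to+\infty$. Corollary~\ref{cor:degree} gives a smooth solution $U=U_\ve$ of
\[
\log F(\chi_U)=\log h(x,U)+\ve^{-2}\vartheta\,(U-\phi)+k(U)\qquad\text{on }Y .
\]

\smallskip
\noindent\emph{Lower bound.}
At a minimum of $U-\underline u$ we have $F(\chi_U)>\sup h$, which forces $U>-1$. Thus $U\ge\underline u-5$. Let $s\in[0,1]$ be the least number with
\[
(1-s)\tilde u+s(\underline u-5)\le U .
\]
If $s>0$, equality holds at some point. There $U\le\phi$, and concavity gives
\[
(1-s)h(x,\tilde u)+csr^{-2}\le F(\chi_U)\le h(x,U)\le h(x,\tilde u)+Cs,
\]
with $C$ independent of $r$. This is impossible for small $r$. So $U\ge\tilde u$.

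\smallskip
\noindent\emph{Upper bound.}
Let $\zeta_1=5-|z|^2/r^2$ and $\mu=\max_{\overline B_{2r}}(U-u)/\zeta_1$. Suppose that $\mu\ge\ve$ and that this maximum is attained at an interior point. There $U\ge\phi$, and $U-\mu\zeta_1$ touches $u$ from below. Hence
\[
h(x,u)\ge F(\chi_U)+c\mu r^{-2}\ge h(x,u)-C\mu+c\mu r^{-2},
\]
which is again impossible for small $r$. We now fix $r$. We have shown that
\begin{equation}\label{eq:inside}
U-u\le5\max\Big\{\ve,\ \max_{\partial B_{2r}}(U-u)\Big\}\quad\text{on }B_{2r}.
\end{equation}
Take a smooth $\zeta_2$ with values in $[1,20]$, equal to $20$ on $B_r$ and to $1$ outside $B_{2r}$. Suppose that $\nu=\max_Y(U-\phi)/\zeta_2\ge\ve$. By \eqref{eq:inside}, $U-\phi\le10\nu$ on $B_r$. So the maximum is attained at a point where $\vartheta=1$, and there
\[
e^{\nu/\ve^2}\inf h\le F(\chi_U)\le C(\ve^{-2/\alpha}+\nu).
\]
This fails for small $\ve$. Thus $0\le U-\tilde u\le21\ve$. In particular $k(U)=0$, and $U$ solves the original equation on $B$.

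\smallskip
\noindent\emph{Derivative bounds.}
If $\lambda_1\le\Lambda$ on $B(y,t)$ and $\Lambda\ge1$, the interior gradient estimate for $\Delta$ gives
\begin{equation}\label{eq:grad}
|\nabla U(y)|\le C\Big(\Lambda t+\frac{t^\alpha+\ve}t\Big).
\end{equation}
Let $\Lambda=\max_Y\lambda_1$, and suppose $\Lambda\ge\ve^{-2/\alpha}$. We apply Theorem~\ref{thm:C2} on $Y$, with $\psi=\underline u$, a fixed $\gamma$, and $\Theta=C\ve^{-2-2/\alpha}$. Its constant $C_0$ does not depend on $\ve$. By \eqref{eq:grad} with $t=(\ve/\Lambda)^{1/2}$, we can take $K=C\ve\Lambda$. We obtain
\[
\Lambda\le C\ve\Lambda+C\Theta\sqrt\Lambda .
\]
So $\Lambda\le\ve^{1-N}$ for some $N\ge2/\alpha$ and all small $\ve$. Finally, \eqref{eq:interp} is \eqref{eq:grad} with $t=\Lambda^{-(1+1/N)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $(\psi-u)|_\Sigma$ has a local maximum at $x_0$. Apply Lemma~\ref{lem:approx} at $x_0$, and define on $B$
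\[
\sigma(x)=\limsup_{\ve\to0,\ x'\to x}\frac{\log\lambda_1(U_\ve)(x')}{\log(1/\ve)} .
\]
This function is upper semicontinuous, with values in $[0,N-1]$. On $B$, Theorem~\ref{thm:C2} applies to $U_\ve$ with $\Theta$ independent of $\ve$.

\smallskip
\noindent\textbf{Step 1: if $\psi'$ is smooth and admissible, $b>0$, and $\sigma+b(\psi'-u)$ has a local maximum at $x_1$, then $\sigma(x_1)=0$.}

Suppose $s=\sigma(x_1)>0$. Subtracting a small multiple of $|z-x_1|^2$ from $\psi'$, we make $x_1$ the only maximum point in a small closed ball $D$. For small $D$ and $\ve$, we have $\lambda_1(U_\ve)\le\ve^{-s(1+1/N)}$ near $D$. By \eqref{eq:interp}, we may take $K=C\ve^{-s(1-1/N^2)}$.

Apply Theorem~\ref{thm:C2} with $\gamma=b\log(1/\ve)$, along a sequence that realizes $\sigma(x_1)$. The resulting points $y_\ve$ satisfy
\[
\frac{\log\lambda_1(U_\ve)(y_\ve)}{\log(1/\ve)}+b(\psi'-u)(y_\ve)\ge s+b(\psi'-u)(x_1)-o(1).
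\]
Hence $y_\ve\to x_1$, and $\lambda_1(U_\ve)(y_\ve)\ge\ve^{-s+o(1)}$. This contradicts $\lambda_1(U_\ve)(y_\ve)\le C\gamma^2K$.

\smallskip
\noindent\textbf{Step 2: $\sigma=0$ outside $\Sigma$.}

Let $x_1\notin\Sigma$. For small $c>0$, the function $\psi'=u-c|z-x_1|^2$ is smooth and admissible on a closed ball about $x_1$. For large $b$, the maximum of $\sigma-bc|z-x_1|^2$ over this ball is attained in the interior. By Step 1 it is at most $0$. Thus $\sigma(x_1)=0$.

\smallskip
\noindent\textbf{Step 3: $\sigma\ge\sigma_0:=1/(8mN)$ on $\Sigma$.}

Suppose $\sigma(x_1)<\sigma_0$. Then $\lambda_1(U_\ve)\le\ve^{-\sigma_0}$ on a small closed ball $B'$ about $x_1$, for all $\ve\le\ve_0$. Let $r(x)$ be the Euclidean distance to $\partial B'$, and put $j=16N$. We claim that $r^j\lambda_1(U_\ve)$ is bounded independently of $\ve$.

Let $x_2$ be a maximum point of this function, and put $\Lambda=\lambda_1(U_\ve)(x_2)$ and $r_2=r(x_2)$. We may assume that $\Lambda$ is large and that $r_2\ge\Lambda^{-1/j}$. We have $\lambda_1(U_\ve)\le2^j\Lambda$ on $B(x_2,r_2/2)$.

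Put $\ve'=1/\Lambda\in[\ve,\ve_0]$. Then $\lambda_1(U_{\ve'})\le\Lambda^{\sigma_0}$ on $B'$. By \eqref{eq:strict}, for a small constant $c$,
\[
\delta'=c\Lambda^{-m\sigma_0}\quad\text{and}\quad\psi'=U_{\ve'}-c\delta'|z-x_2|^2
\]
satisfy $\chi_{\psi'}\succeq\delta'\omega$. Apply Theorem~\ref{thm:C2} to $U_\ve$ and $\psi'$ on $D=\overline B(x_2,r_2/4)$, with
\[
\gamma=\frac{C_2}{\delta'r_2^2}\le CC_2\Lambda^{1/(4N)},\qquad K=C\Lambda^{1-1/N}.
\]
This choice of $K$ is allowed by \eqref{eq:interp}, applied to both $U_\ve$ and $U_{\ve'}$. For large $\Lambda$ we have $\gamma|U_{\ve'}-U_\ve|\le C\gamma/\Lambda\le1$. So the point $y$ given by the theorem satisfies
\[
\log\lambda_1(U_\ve)(y)-cC_2|y-x_2|^2/r_2^2\ge\log\Lambda-C .
\]
If $C_2$ is a large fixed constant, this excludes $y\in\partial D$. Therefore
\[
\Lambda\le C\gamma^2K\le C\Lambda^{1-1/(2N)},
\]
and the claim follows.

The complex Hessians of the $U_\ve$ are thus uniformly bounded near $x_1$. By the interior $C^{2,\alpha}$ estimate of \cite{TWWY} and the Schauder estimates, $u$ is smooth near $x_1$. So $x_1\notin\Sigma$.

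\smallskip
\noindent\textbf{Step 4: conclusion.}

Subtract a small quadratic function from $\psi$ to make the maximum at $x_0$ strict, and let $D$ be a small closed ball about $x_0$. Since $\sigma$ is bounded, for large $b$ the maximum of $\sigma+b(\psi-u)$ over $\Sigma\cap D$ is attained at an interior point $x_1$ of $D$. We have $\sigma(x_1)\ge\sigma_0$, while $\sigma=0$ outside $\Sigma$ and $\psi-u$ is continuous. So $x_1$ is a local maximum of $\sigma+b(\psi-u)$ in $B$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may subtract a constant from $\varphi$, change $\rho$ so that \eqref{eq:norm} holds, and increase $b_0$. Theorem~\ref{thm:holder} then shows that $\varphi$ is locally H\"older continuous on $\Omega$. The function $\rho-\varphi$ is continuous on $\Omega$ and tends to $-\infty$ at $Z$. If the singular set $\Sigma\subset\Omega$ were nonempty, $(\rho-\varphi)|_\Sigma$ would attain a maximum. Theorem~\ref{thm:local} excludes this.
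\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Smoothness follows from the Main Theorem.

\smallskip
\noindent\emph{Uniqueness.}
Let $\varphi,\varphi'$ be smooth on $\Omega$ and satisfy \eqref{eq:min}. Choose $\rho$ so that both are at least $\rho+c_0L$. Then $(1-\ep)\varphi+\ep\rho-\varphi'$ attains its maximum in $\Omega$, and at that point $F(\chi_{\varphi'})\ge(1-\ep)F(\chi_\varphi)$. In case (1), this bounds the maximum by $-m\lambda^{-1}\log(1-\ep)$. In case (2), it gives $c'\ge(1-\ep)^mc$. Let $\ep\to0$, and then exchange $\varphi$ and $\varphi'$.

\smallskip
\noindent\emph{Existence in (1).}
Let $\vartheta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix $C_*>0$ with $\chi+C_*\omega>0$, and put
\[
\chi^j=\chi+C_*\vartheta(\rho+j)\,\omega .
\]
A regularized maximum of $\rho$ and $-j-2$ is smooth on $X$ and admissible for $\chi^j$. By Corollary~\ref{cor:degree}, the equation with $\chi^j$ in place of $\chi$ has a smooth solution $U_j$. The forms $\chi^j$ decrease, so the $U_j$ decrease by the maximum principle.

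Let $\psi\in\SH_m(X,\chi)$ with $\psi\le0$. At a maximum of $(1-\ep)\psi+\ep\rho-U_j$ we have $\chi^j+\ddc U_j\succeq\ep\delta\omega$, and so $U_j\ge-C_{\ep,\lambda}$ there. Hence $\psi+\ep\rho\le U_j+C_{\ep,\lambda}$ on $X$. The limit $\varphi_\lambda=\lim U_j$ therefore solves the equation on $\Omega$ and satisfies \eqref{eq:min}.

\smallskip
\noindent\emph{Existence in (2).}
For $0<\lambda\le1$, put $\phi_\lambda=\varphi_\lambda-\sup\varphi_\lambda$ and $c_\lambda=e^{\lambda\sup\varphi_\lambda}$. The $\phi_\lambda$ are bounded in $L^1$, and the positive measures $\tr_\omega\chi_{\phi_\lambda}$ have bounded mass. On $\Omega$ we have
\[
\tr_\omega\chi_{\phi_\lambda}\ge n\,(c_\lambda e^{\lambda\phi_\lambda+f_0})^{1/m}.
\]
So $c_\lambda\le C$, by Jensen's inequality.

Choose $\rho$ so that \eqref{eq:norm} holds for $\phi_1$, and put $v=(1-\ep)\phi_1+\ep\rho$. Then $v-\phi_\lambda$ tends to $-\infty$ at $Z$, so it attains its maximum $M$ in $\Omega$. At that point $F(\chi_{\phi_\lambda})\ge\ep\delta$, which gives a positive lower bound for $c_\lambda$. Lemma~\ref{lem:vol}, on a ball of fixed radius, bounds $\Vol\{\phi_\lambda<1-M\}$ from below independently of $\lambda$. Hence $M\le C_\ep$, and so
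\[
\phi_\lambda\ge\phi_1+\ep\rho-C_\ep\qquad\text{for every }\ep>0,\text{ uniformly in }\lambda .
\]
Take $\ep=c_0/2$ and subtract a constant from $\rho$. Then \eqref{eq:norm} holds for all $\phi_\lambda$, with $c_0/2$ in place of $c_0$. By Theorem~\ref{thm:holder}, along a sequence $\lambda\to0$ the $\phi_\lambda$ converge locally uniformly on $\Omega$, and $c_\lambda\to c>0$. The limit solves the equation in (2). It satisfies \eqref{eq:min} because $\phi_1$ does.
\end{proof}

\end{document}
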